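\documentclass[a4paper,11pt,hidelinks]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,thmtools,thm-restate}
\usepackage{hyperref}
\usepackage[nameinlink]{cleveref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\crefname{thm}{Theorem}{Theorems}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\kk}{\Bbbk}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ua}{\mathrm U}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\hb}{\bar{\mf h}}
\newcommand{\del}{\partial}
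\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}

\title{Non-coherence of enveloping algebras of Witt algebras\\ and simple graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We prove that the enveloping algebras of the Witt algebra, of its one-sided and positive versions, and of the Virasoro algebra are not coherent. This answers a question of Sierra and Timmins. We then show, with no condition on growth, that a finitely generated simple $\ZZ$-graded Lie algebra over an algebraically closed field of characteristic zero has a coherent enveloping algebra only if it is finite-dimensional. Along the way we prove that such a Lie algebra either has subexponential growth or contains a direct product of two nonabelian free Lie algebras.
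\end{abstract}

\tableofcontents

\section{Introduction}

It is an old problem to decide which finiteness conditions on a universal enveloping algebra $\Ua(\g)$ force the Lie algebra $\g$ to be finite-dimensional. Noetherianity is conjectured to do so. This was proved for the Witt algebra by Sierra and Walton \cite{SW14}, for simple $\ZZ^n$-graded Lie algebras by Andruskiewitsch and Mathieu \cite{AM}, and for perfect $\ZZ^n$-graded Lie algebras by Mathieu \cite{Ma26}.

Sierra and Timmins \cite{ST} recently took up the weaker condition of \emph{coherence}, which asks that finitely generated one-sided ideals be finitely presented. Abelian and free Lie algebras have coherent enveloping algebras, so here some hypothesis on $\g$ is needed. Our subject is the following question, in which homogeneous components are understood to be finite-dimensional.

\begin{question}\label{q:main}
Can an infinite-dimensional simple $\ZZ$-graded Lie algebra have a coherent enveloping algebra?
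\end{question}

The main theorem of \cite{ST} gives a negative answer for Lie algebras of polynomial growth over an algebraically closed field of characteristic zero, with two possible exceptions: the Witt algebra $W=\Der\kk[t,t^{-1}]$ and its subalgebra $W_{\geq-1}=\Der\kk[t]$. These are left open in \cite[Question 1.9]{ST}. Our first result settles both, through their common subalgebra $W_+=t^2\kk[t]\del$.

\begin{restatable}{thm}{wittthm}\label{thm:witt}
Over a field of characteristic zero, the enveloping algebras of $W_+$, $W_{\geq-1}$, $W$ and the Virasoro algebra are neither coherent nor graded coherent.
\end{restatable}

Thus \cite[Theorem 1.2]{ST} holds without exceptions. Coherence does not pass to quotient rings, so we do not look for a non-coherent image of $\Ua(W_+)$. Instead we exhibit a finitely presented module with infinite-dimensional second homology. The module is the Jordan plane, on which $W_+$ acts through one member of a family of homomorphisms studied by Sierra and Walton \cite{SW16}. The right member is suggested by Goncharova's theorem \cite{Go}, according to which $H^1(W_+)$ has weights $1,2$ and $H^2(W_+)$ has weights $5,7$; compare the work of Feigin and Fuks \cite{FF} on tensor density modules. The proof itself needs only a short calculation.

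Our main result also dispenses with the growth hypothesis. It assumes only finite generation, which holds for every simple graded Lie algebra of polynomial growth by Mathieu's classification \cite{Ma92}.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $\g$ be a finitely generated simple $\ZZ$-graded Lie algebra over an algebraically closed field of characteristic zero. Then $\Ua(\g)$ is coherent if and only if $\g$ is finite-dimensional.
\end{restatable}

For example, a Kac--Moody algebra has a coherent enveloping algebra only if it is of finite type, see \Cref{cor:KM}; the affine case is \cite[Corollary 3.14]{ST}.

Beyond polynomial growth there is no classification to work through. Nor can one argue as for Noetherianity in \cite{AM}, where a free subalgebra or an infinite-dimensional abelian subquotient ends the proof. For fast-growing Lie algebras we use the following alternative instead.

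\begin{restatable}{thm}{freethm}\label{thm:free}
Let $\g$ be a finitely generated simple $\ZZ$-graded Lie algebra over an algebraically closed field of characteristic zero. Then either $\g$ has subexponential growth, or $\g$ contains the direct product of two free Lie algebras of rank two.
\end{restatable}

In the remaining cases we show that coherence forces polynomial growth. That argument uses the coadjoint module and the generalised root decomposition in the manner of \cite{Ma92,AM}, and relies on results of \cite{AM} for root lattices of rank one.

We fall short of a complete answer to \Cref{q:main} in two respects. We do not treat Lie algebras that are not finitely generated. Also, the free generators produced in \Cref{thm:free} need not be homogeneous, so we do not obtain a graded version of \Cref{thm:main}.

\begin{question}
Does \Cref{thm:main} remain true without finite generation? Does it remain true for graded coherence?
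\end{question}

After recalling background in \Cref{sec:back}, we prove \Cref{thm:witt} in \Cref{sec:witt} and \Cref{thm:free} in \Cref{sec:free}. \Cref{sec:thin} deals with the remaining Lie algebras and ends with the proof of \Cref{thm:main}.

\section{Background and notation}\label{sec:back}

The ground field $\kk$ has characteristic zero. It is algebraically closed except in \Cref{lem:coh,lem:FF} and \Cref{sec:witt}. Graded Lie algebras $\g=\bigoplus_{n\in\ZZ}\g_n$ have finite-dimensional components, and we write $\g^\pm=\bigoplus_{n>0}\g_{\pm n}$. We call $\g$ \emph{simple} if it is nonabelian and has no nonzero proper graded ideal. A graded space has \emph{polynomial} or \emph{subexponential growth} if the dimension of its $n$th component is bounded by a polynomial or subexponential function of $|n|$. If $\g$ has subexponential growth, then no subquotient of $\g$ contains a nonabelian free Lie algebra.

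Part (a) of the next lemma is \cite[Lemma 3.7]{ST}. Part (b) holds because finitely presented modules over a coherent ring have resolutions by finitely generated free modules, and part (c) is the graded Nakayama lemma.

\begin{lemma}\label{lem:coh}
Let $\g$ be a Lie algebra.
\begin{enumerate}
\item If $\Ua(\g)$ is (graded) coherent, so is the enveloping algebra of every (graded) subalgebra.
\item If $\Ua(\g)$ is (graded) coherent and $M$ is a finitely presented (graded) module, then every $H_q(\g,M)$ is finite-dimensional.
\item Let $\g$ be positively graded and let $M$ be a graded module that is bounded below. If $H_0(\g,M)$ and $H_1(\g,M)$ are finite-dimensional, then $M$ is finitely presented.
\end{enumerate}
\end{lemma}

The next fact is a version of an example of Roos and of Passman and Small; see the introduction of \cite{Ko}.

\begin{lemma}\label{lem:FF}
If $F$ is the free Lie algebra of rank two, then $\Ua(F\times F)$ is not coherent.
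\end{lemma}
\begin{proof}
Let $a_1,a_2$ and $b_1,b_2$ generate the two factors. The quotient of $\Ua(F\times F)$ by the left ideal generated by $a_1-b_1$, $a_2$, $b_2$ is $\kk[x]$, where $a_1,b_1$ act as $x$ and $a_2,b_2$ act as zero. Compute its homology with the tensor product of the standard length one resolutions for the two factors. Then $H_2(F\times F,\kk[x])$ contains $\kk[x]\otimes a_2\otimes b_2$, so \Cref{lem:coh}(b) applies.
\end{proof}

Let $\g$ be graded and let $\h$ be a Cartan subalgebra of $\g_0$. Decomposing each $\g_n$ into generalised $\h$-weight spaces gives $\g=\bigoplus_\alpha\g^\alpha$, where $\alpha\in\h^*\times\ZZ$ and $\g^0=\h$. We write $\alpha|_\h$ and $\deg\alpha$ for the two coordinates of $\alpha$, and $\alpha(h)$ for $\alpha|_\h(h)$. The \emph{roots} are the elements of $\Delta=\{\alpha\mid\g^\alpha\neq0\}$, and $Q$ is the group they generate. We call $\alpha$ \emph{real} if $\alpha|_\h\neq0$ and \emph{imaginary} otherwise.

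We need the following results, which are Lemmas 3.1, 3.2, 3.4, 4.2 and Theorem 5.8 of \cite{AM}. All graded spaces in the statement have finite-dimensional components.

\begin{proposition}\label{prop:AM}
Let $\g$ be a finitely generated graded Lie algebra.
\begin{enumerate}
\item The Lie algebras $\g^\pm$ are finitely generated. If $M$ is a finitely generated graded module, then $M_{\geq0}$ and $M_{\leq0}$ are finitely generated over $\g^+$ and $\g^-$ respectively.
\item The symmetric algebra of a positively graded space of subexponential growth has subexponential growth.
\item If $M$ is a simple graded module and $\g v$ has subexponential growth for some nonzero homogeneous $v\in M$, then $M$ has subexponential growth.
\item If $\g$ is simple and $\g\neq\g_0$, then $\g$ has a real root.
\item Suppose that $\g$ is simple, $\g_0$ is nilpotent, and there is $0\neq\lambda\in\g_0^*$ such that each $\g_n$ has generalised weight $n\lambda$. Then $\g$ is isomorphic to $\mf{sl}_2$, $W_{\geq-1}$ or $W$, or else contains a nonabelian free Lie algebra.
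\end{enumerate}
\end{proposition}

For finitely generated $\g$ we fix $d\geq1$ such that $\g^\pm$ is generated by $\g_{\pm1},\dots,\g_{\pm d}$. Then
\begin{equation}\label{eq:gen}
\g_{\pm n}=\sum_{k=1}^d[\g_{\pm k},\g_{\pm(n-k)}]\qquad\text{for }n>d.
\end{equation}
Let $\g^\vee=\bigoplus_n\g_n^*$ be the graded coadjoint module. It is a simple graded module when $\g$ is simple.

\begin{defn}
We say that $\g$ is \emph{thin} if $\sup_n\dim\g_n\eta<\infty$ for every $\eta\in\g^\vee$.
\end{defn}

For $\eta\in\g_D^*$, the dimension of $\g_n\eta$ is the rank of the form $\eta([\,\cdot,\cdot\,])$ on $\g_n\times\g_{D-n}$. By \Cref{prop:AM}(c), a thin finitely generated simple graded Lie algebra has subexponential growth.

\section{Non-coherence of $\Ua(W_+)$}\label{sec:witt}

Write $e_n=t^{n+1}\del$, so that $[e_m,e_n]=(n-m)e_{m+n}$, and let $W_{\geq n}$ be the span of the $e_m$ with $m\geq n$. Thus $W_+=W_{\geq1}$.

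\subsection{A gap in cohomology}

Let $\mf p=\{f\del\in W_+\mid f(1)=0\}$. It has the character $\mu(f\del)=f'(1)$. For $c\in\kk$, let $\kk_c$ be the one-dimensional $\mf p$-module given by $c\mu$.

\begin{proposition}\label{prop:gap}
We have $H^0(\mf p,\kk_5)=H^1(\mf p,\kk_5)=0$ and $H^2(\mf p,\kk_5)\neq0$.
\end{proposition}
\begin{proof}
The first group vanishes because $\mu\neq0$. Put $z=t-1$ and $u=t^2z^2$, so that $\mf q=\ker\mu$ equals $u\kk[t]\del$. Since
\begin{equation}\label{eq:wr}
[uf\del,ug\del]=u^2(fg'-f'g)\del,
\end{equation}
we have $[\mf q,\mf q]=u^2\kk[t]\del$. By the Chinese remainder theorem,
\[\mf q/[\mf q,\mf q]\cong\big(t^2\kk[t]/(t^4)\big)\del\oplus\big(z^2\kk[z]/(z^4)\big)\del.\]
The element $X=t^2z\del\in\mf p$ has $\mu(X)=1$. It acts nilpotently on the first summand and with eigenvalues $1,2$ on the second. A $1$-cocycle $\phi$ vanishes on $[\mf q,\mf q]$ and satisfies $\phi([X,Y])=5\phi(Y)$ for $Y\in\mf q$, so it vanishes on $\mf q$. It is therefore a multiple of $\mu$, which is a coboundary.

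Now let $\epsilon_n=z^{n+1}\del$ for $n\geq0$. These form a basis of the Lie algebra $z\kk[z]\del\supseteq\mf p$, to which $\mu$ extends as $\epsilon_0^*$. Put $\omega=\epsilon_2^*\wedge\epsilon_3^*$, with values in $\kk_5$. We have
\[d\omega(\epsilon_0,\epsilon_j,\epsilon_k)=(5-j-k)\,\omega(\epsilon_j,\epsilon_k)=0\qquad(j,k\geq1).\]
Also $d\omega(\epsilon_i,\epsilon_j,\epsilon_k)=0$ for distinct $i,j,k\geq1$, because $i+j+k>5$. So $\omega$ is a cocycle.

Suppose that its restriction to $\mf p$ is $d\phi$. Then $\omega(Y,Z)=-\phi([Y,Z])$ for $Y,Z\in\mf q$. Let $Y_i=uz^i\del$, which is $\epsilon_{i+1}$ plus higher terms. By \eqref{eq:wr} we have $[Y_0,Y_3]=3[Y_1,Y_2]$. But $\omega(Y_0,Y_3)=0$ and $\omega(Y_1,Y_2)=1$, a contradiction.
\end{proof}

\subsection{A module structure on the Jordan plane}

Let $R$ be the subalgebra of the Weyl algebra $A_1=\kk[t][\del]$ generated by $t$ and $y=t^2\del$. It has the relation $yt-ty=t^2$ and the basis $\{y^jt^i\}_{i,j\geq0}$, and it is graded with $t,y$ in degree one. The Lie homomorphism $f\del\mapsto f\del-4f'$ sends $e_n$ to
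\[t^{n-1}y-4(n+1)t^n\in R_n\qquad(n\geq1).\]
Left multiplication thus makes $R$ a graded $W_+$-module, and right multiplication by $t$ is an injective endomorphism of degree one.

\begin{lemma}\label{lem:fibres}
There are isomorphisms of $W_+$-modules
\[R/Rt\cong\Ua(W_+)\otimes_{\Ua(W_{\geq2})}\kk,\qquad R/R(t-1)\cong\Ua(W_+)\otimes_{\Ua(\mf p)}\kk_{-5}.\]
\end{lemma}
\begin{proof}
We have $Rt=tR$ and $R/Rt=\kk[y]$. Here $e_1$ acts as $y$ and $W_{\geq2}$ acts as zero, which gives the first isomorphism.

Let $v$ be the class of $1$ in $R/R(t-1)$. The natural map to $A_1/A_1(t-1)$ sends the basis vector $y^jv$ to $\del^j$ plus lower terms, so it is bijective. As $f\del-4f'=\del f-5f'$, an element $f\del\in\mf p$ acts on $v$ by $-5f'(1)$. Finally $W_+=\kk e_1\oplus\mf p$, and the vectors $e_1^jv=y^jv+\cdots$ form a basis.
\end{proof}

\begin{proposition}\label{prop:R}
The graded $\Ua(W_+)$-module $R$ is finitely presented, and $H_2(W_+,R)$ is infinite-dimensional.
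\end{proposition}
\begin{proof}
Each $H_q=H_q(W_+,R)$ is a graded $\kk[t]$-module that is bounded below. In particular $t-1$ is injective on it. The long exact sequences for $t$ and $t-1$, together with \Cref{lem:fibres} and Shapiro's lemma, give
\[H_q/tH_q\hookrightarrow H_q(W_{\geq2},\kk),\qquad H_q/(t-1)H_q\cong H_q(\mf p,\kk_{-5}).\]
The dual of the last space is $H^q(\mf p,\kk_5)$.

Let $q\leq1$. Since $W_{\geq2}$ is generated by $e_2,e_3,e_4$, the space $H_q/tH_q$ is finite-dimensional, so $H_q$ is finitely generated over $\kk[t]$. It has rank zero by \Cref{prop:gap}, so it is finite-dimensional. Hence $R$ is finitely presented by \Cref{lem:coh}(c).

If $H_2$ were finite-dimensional, $t$ would act nilpotently on it and $t-1$ would be invertible. This contradicts \Cref{prop:gap}.
\end{proof}

\wittthm*
\begin{proof}
For $W_+$, combine \Cref{prop:R} with \Cref{lem:coh}(b). The other three contain $W_+$ as a graded subalgebra, so \Cref{lem:coh}(a) applies.
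\end{proof}

\begin{remark}
The conclusion for $W_+$, $W_{\geq-1}$ and $W$ also holds in characteristic $p>0$. There $e_p$ and the $e_{1+pi}$, $i\geq0$, span a copy of the shift algebra of \cite[Proposition 3.3]{ST}.
\end{remark}

\section{Commuting free subalgebras}\label{sec:free}

Throughout this section $\g$ is a finitely generated simple graded Lie algebra that is not thin. Our goal is the following.

\begin{proposition}\label{prop:thick}
The Lie algebra $\g$ contains two commuting free subalgebras of rank two.
\end{proposition}

The idea is to find elements $a_i$ of large positive degree and $b_j$ of large negative degree, with $[a_i,b_j]=0$, such that $\ad a_i\ad b_j=\delta_{ij}T$ in low degrees for a non-nilpotent operator $T$. Words in the $b_j$ can then be used to tell apart words in the $a_i$, and conversely.

\subsection{Generic pairs}

Choose $\eta\in\g_D^*$ and integers $n_r\to+\infty$ such that the rank of $\eta([\,\cdot,\cdot\,])$ on $\g_{n_r}\times\g_{D-n_r}$ tends to infinity. Fix a nonprincipal ultrafilter on the indices $r$, and let $\KK$ be the ultrapower of $\kk$. Let $G_j$, $A_j$ and $B_j$ be the ultraproducts of the spaces $\g_j$, $\g_{n_r+j}$ and $\g_{-n_r+j}$ respectively. Until \cref{sub:thick}, linear algebra is over $\KK$.

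The sum $G=\bigoplus G_j$ is $\KK\otimes\g$. It is again simple, because $\kk$ is algebraically closed and so each nonzero $\g_j$ is an absolutely simple $\Ua(\g)_0$-module. It is unbounded in both directions. The sums $A=\bigoplus A_i$ and $B=\bigoplus B_j$ are graded $G$-modules, and the bracket gives an equivariant map $A\times B\to G$ with $[A_i,B_j]\subseteq G_{i+j}$. By \eqref{eq:gen},
\begin{equation}\label{eq:AB}
A_i=\sum_{k=1}^d[G_k,A_{i-k}],\qquad B_j=\sum_{k=1}^d[G_{-k},B_{j+k}].
\end{equation}

\begin{defn}
Let $E_{i,j}$ be the space of linear functionals on the bilinear forms $A_i\times B_j\to\KK$ that vanish on all forms of finite rank. Put $E_m=\bigoplus_{i+j=m}E_{i,j}$ and $E=\bigoplus_mE_m$.
\end{defn}

One may think of $e\in E_{i,j}$ as evaluation at a generic pair $(a,b)$. It can be applied to any bilinear map $f$ from $A_i\times B_j$ to a finite-dimensional space $Y$, giving $e(f)\in Y$. For homogeneous $x,v\in G$, define
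\begin{align*}
(\lambda(x)e)(f)&=e\big((a,b)\mapsto f([x,a],b)\big),&\pi(e)&=e\big((a,b)\mapsto[a,b]\big),\\
(\rho(x)e)(f)&=e\big((a,b)\mapsto f(a,[x,b])\big),&T_ev&=e\big((a,b)\mapsto[a,[b,v]]\big),
\end{align*}
and extend linearly. Then $\lambda$ and $\rho$ are commuting graded representations of $G$ on $E$. The map $\pi:E\to G$ is equivariant for the diagonal action $x\cdot e=\lambda(x)e+\rho(x)e$, and
\begin{equation}\label{eq:T}
T_ev=-\pi(\rho(v)e),\qquad T_e[x,v]=[x,T_ev]-T_{x\cdot e}v.
\end{equation}
The form $\eta([\,\cdot,\cdot\,])$ has infinite rank on $A_0\times B_D$. So $\pi\neq0$, and $\pi$ is surjective by simplicity.

By \eqref{eq:AB}, a form $f$ on $A_i\times B_j$ has finite rank as soon as the forms $f([x,\cdot],\cdot)$ do, for $x$ in a basis of $G_1\oplus\dots\oplus G_d$. A similar statement holds on the other side. Dualising, we obtain
\begin{equation}\label{eq:E}
E_m=\sum_{k=1}^d\lambda(G_k)E_{m-k}=\sum_{k=1}^d\rho(G_{-k})E_{m+k}.
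\end{equation}

Generic pairs can be replaced by actual ones.

\begin{lemma}\label{lem:realise}
Let $e_1,\dots,e_p\in E$ and let $V\subseteq G$ be finite-dimensional. There are $a_s\in A$ and $b_s\in B$ such that, for all $s,s'$ and all $v\in V$,
\[[a_s,b_{s'}]=\delta_{ss'}\pi(e_s),\qquad[a_s,[b_{s'},v]]=\delta_{ss'}T_{e_s}v.\]
\end{lemma}
\begin{proof}
Let $f(a,b)=\big([a,b],[a,[b,\cdot\,]]|_V\big)$. On each $A_i\times B_j$ this takes values in a finite-dimensional space. We need $f(a_s,b_{s'})=\delta_{ss'}e_s(f)$. By taking sums, we may assume that each $e_s$ lies in a single $E_{i,j}$. We choose the pairs one at a time. The vanishing conditions against earlier pairs define subspaces $A'\subseteq A_i$ and $B'\subseteq B_j$ of finite codimension. So it suffices to solve $f(a,b)=e(f)$ in $A'\times B'$ for a given $e\in E_{i,j}$.

Shrink $A'$ and $B'$, keeping their codimension finite, until the span $Y$ of $f(A',B')$ is as small as possible. If a linear form $\theta$ kills $Y$, then $\theta f$ has finite rank, so $\theta(e(f))=0$. Thus $e(f)\in Y$. By minimality we can successively choose pairs $(a^k,b^k)\in A'\times B'$ such that $f(a^k,b^l)=0$ for $k\neq l$ and the $f(a^k,b^k)$ form a basis of $Y$. If $e(f)=\sum c_kf(a^k,b^k)$, take $a=\sum c_ka^k$ and $b=\sum b^k$.
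\end{proof}

\subsection{The action of commuting pairs}

Let $C=\ker\pi$. This is a graded submodule of $E$ for the diagonal action.

\begin{lemma}\label{lem:nonzero}
For every nonzero homogeneous $v\in G$ there are homogeneous $e^-,e^+\in C$ with $\deg e^-\leq0\leq\deg e^+$ and $T_{e^\pm}v\neq0$.
\end{lemma}
\begin{proof}
Reversing the grading exchanges $A$ and $B$. It does not affect $T_e$ for $e\in C$, by the Jacobi identity. So we need only find $e^-$. Suppose there is none. By \eqref{eq:T}, the elements of $G$ killed by $T_e$ for all $e\in C$ of sufficiently negative degree form a graded ideal. This ideal contains $v$, so it is $G$. Hence there is $c$ such that $T_ex=0$ whenever $e\in C_m$ with $m\leq-c$ and $x\in G_j$ with $|j|\leq d$. For such $e$ and $x$ we have $\rho(x)e\in C$ by \eqref{eq:T}, and so also $\lambda(x)e\in C$.

Let $e\in C_m$ with $m\leq-c$, and let $E'$ be the $G\times G$-submodule it generates. By the PBW theorem, $E'$ is spanned by vectors obtained from $e$ by applying first operators $\lambda(x),\rho(x)$ with $-d\leq\deg x\leq0$, and then operators with $1\leq\deg x\leq d$. So the components of $E'$ of degree at most $-c$ lie in $C$. The graded ideal $\pi(E')$ is therefore proper, and hence zero.

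Let $\bar E$ be the quotient of $E$ by the largest graded $G\times G$-submodule contained in $C$. We have shown that $\pi:\bar E_m\to G_m$ is bijective for $m\leq-c$. Choose $m_0\leq-c-d$ with $\bar E_{m_0}\neq0$, and let $Y=\bigoplus_{|m-m_0|\leq d}\bar E_m$, a finite-dimensional space. Consider the compressions to $Y$ of the operators in $\lambda(G_k)$ and $\rho(G_{-k})$, for $1\leq k\leq d$. Their images span $Y$: use the first equality of \eqref{eq:E} for $m\geq m_0$ and the second for $m<m_0$. By Levitzki's theorem on semigroups of nilpotent matrices, some product of them is not nilpotent, and this product must have degree zero. So there are $p>0$ and operators
\[\sigma\in\lambda(\Ua(G^+)_p),\qquad\tau\in\rho(\Ua(G^-)_{-p})\]
such that $\sigma\tau$ is invertible on a nonzero subspace $Y'$ of some $\bar E_m$.

Since $\sigma$ commutes with $\rho(G)$, the localisation $\bar E[\sigma^{-1}]$ is a graded $G$-module via $\rho$. Let $I$ be the image of $\bar E$ in it, and put $X=\bigcap_{k\geq0}\sigma^kI$. This is a graded submodule on which $\sigma$ is bijective. Its components are finite-dimensional in very negative degrees, so they have bounded dimension in all degrees. The space $Y'$ embeds in $X$, and $\tau$ does not kill its image. So $G$ acts nontrivially on $X$, hence faithfully. As the action commutes with $\sigma$, each $G_n$ embeds in $\bigoplus_{0\leq j<p}\Hom(X_j,X_{j+n})$. Thus $\dim\g_n$ is bounded and $\g$ is thin, a contradiction.
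\end{proof}

Write $G_{[q]}=\bigoplus_{|j|\leq q}G_j$, and similarly $\g_{[q]}$.

\begin{lemma}\label{lem:window}
There are $q\geq d$ and homogeneous $e_1,\dots,e_p\in C$ with the following property: for each nonzero homogeneous $v\in G_{[q]}$, some $T_{e_s}v$ is nonzero and lies in $G_{[q]}$.
\end{lemma}
\begin{proof}
As $G_{[d]}$ is finite-dimensional, there is $q\geq d$ such that for $v\in G_{[d]}$ the elements $e^\pm$ of \Cref{lem:nonzero} can be taken with $|\deg e^\pm|\leq q$.

Let $0\neq v\in G_j$ with $0\leq j\leq q$. No nonzero element of positive degree commutes with $G^-$, since it would generate an ideal inside $G^+$. So there are $x_1,\dots,x_k\in G^-$, homogeneous and with $k\geq0$, such that $v_0=\ad x_k\cdots\ad x_1(v)$ is nonzero of degree $j_0\in[0,d]$. Choose $e\in C$ of degree in $[-q,0]$ with $T_ev_0\neq0$. By \eqref{eq:T}, we have $T_{e'}v\neq0$ for some $e'\in C$ obtained by applying some of the $x_i$ to $e$. Then $-q-(j-j_0)\leq\deg e'\leq0$, so $T_{e'}v$ has degree in $[-q,j]$.

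The case $j<0$ is symmetric. Finitely many elements $e'$ suffice, because $G_{[q]}$ is finite-dimensional.
\end{proof}

\subsection{Proof of \Cref{thm:free}}\label{sub:thick}

\begin{proof}[Proof of \Cref{prop:thick}]
Apply \Cref{lem:realise} with $V=G_{[q]}$ to two copies of the list $e_1,\dots,e_p$ from \Cref{lem:window}. The resulting elements of $A$ and $B$ have components only in degrees $[-c,c]$, for some $c$. The conclusions of both lemmas amount to finitely many equations and rank conditions, so by \L o\'s's theorem they hold for representatives at some index $r$ with $n=n_r>2q+c$. We obtain elements
\[a_{s,i}\in\bigoplus_{|j|\leq c}\g_{n+j},\qquad b_{s,i}\in\bigoplus_{|j|\leq c}\g_{-n+j}\qquad(1\leq s\leq p,\ i=1,2)\]
and homogeneous linear maps $T_s:\g_{[q]}\to\g$. Every $a_{s,i}$ commutes with every $b_{s',i'}$, and
\[[a_{s,i},[b_{s',i'},v]]=\delta_{ss'}\delta_{ii'}T_sv\qquad(v\in\g_{[q]}).\]
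Moreover there are indices $s_1,s_2,\dots$ and nonzero homogeneous $v_0,v_1,\ldots\in\g_{[q]}$ with $v_k=T_{s_k}v_{k-1}$.

Put $a_i=\sum_sa_{s,i}$ and $b_i=\sum_sb_{s,i}$. We write the adjoint action as juxtaposition. For $k\leq l$, commuting the $a$'s past the $b$'s gives
\[b_{s_l,j_l}\cdots b_{s_1,j_1}\,a_{i_k}\cdots a_{i_1}v_0=\delta_{i_1j_1}\cdots\delta_{i_kj_k}\;b_{s_l,j_l}\cdots b_{s_{k+1},j_{k+1}}v_k.\]
If $k<l$, the right side lies in degrees less than $-q$. Let $\varphi$ be a nonzero noncommutative polynomial of degree $l$, and choose $j_1,\dots,j_l$ so that $a_{j_l}\cdots a_{j_1}$ occurs in $\varphi(a_1,a_2)$. Then the component of $b_{s_l,j_l}\cdots b_{s_1,j_1}\varphi(a_1,a_2)v_0$ in $\g_{[q]}$ is a nonzero multiple of $v_l$. Hence $\ad a_1$ and $\ad a_2$ generate a free associative algebra, and so $a_1,a_2$ generate a free Lie algebra. Exchanging the roles of the $a$'s and $b$'s shows the same for $b_1,b_2$.
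\end{proof}

The two subalgebras lie in $\g^+$ and $\g^-$, so their sum is direct. Since thin Lie algebras have subexponential growth, this proves \Cref{thm:free}.

\section{Thin Lie algebras}\label{sec:thin}

In this section $\g$ is an infinite-dimensional, finitely generated, simple graded Lie algebra. The group $Q$ is then free abelian of finite rank. By a \emph{line} we mean a one-dimensional subspace of $\QQ\otimes Q$. At most one line consists of imaginary elements, and we call the others \emph{real}.

\subsection{Coherence and local nilpotence}

\begin{lemma}\label{lem:generate}
For every proper subgroup $Q'$ of $Q$, there is a finite set $\Gamma\subseteq\Delta\setminus Q'$ whose root spaces generate $\g$. For any such $\Gamma$ we have $\g^\beta=\sum_{\gamma\in\Gamma}[\g^\gamma,\g^{\beta-\gamma}]$ for all $\beta$.
\end{lemma}
\begin{proof}
The subalgebra generated by all $\g^\gamma$ with $\gamma\notin Q'$ is normalised by the other root spaces. It is therefore a nonzero graded ideal, and equals $\g$. Now use finite generation and $\g=[\g,\g]$.
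\end{proof}

The next lemma plays the role that the shift algebra plays in \cite{ST}.

\begin{lemma}\label{lem:nil}
Suppose that $Q$ has rank at least two, $\g$ has subexponential growth, and $\Ua(\g)$ is coherent. Then $\ad x$ is locally nilpotent for all $x\in\g^\alpha$ with $\alpha\neq0$.
\end{lemma}
\begin{proof}
By \Cref{lem:generate}, it is enough to show that $(\ad x)^ny=0$ for some $n$ whenever $y\in\g^\beta$ and $\beta\notin\QQ\alpha$. Suppose not. The subalgebra $L$ generated by $x$ and $y$ is graded by the degrees in $x$ and in $y$. By \Cref{lem:coh}, $H_2(L,\kk)$ is finite-dimensional. So $L$, and hence $\Ua(L)$, is defined by at most $m$ bihomogeneous relations, for some $m\geq1$. By our assumption each has degree at least two in $y$.

Give $x$ degree $1$ and $y$ degree $w\geq1$. By \Cref{prop:AM}(b), the Hilbert series of $\Ua(L)$ converges for $0<t<1$. The Golod--Shafarevich inequality (see \cite{AD}) then gives
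\[1-t-t^w+mt^{2w}>0\qquad(0<t<1).\]
Taking $t^w=1/(2m)$ yields $1-t>1/(4m)$, which is false for large $w$.
\end{proof}

The next three subsections prove the following proposition, and \emph{its hypotheses are in force throughout them}.

\begin{proposition}\label{prop:thin}
Suppose that $\g$ is thin, $Q$ has rank at least two, and $\ad x$ is locally nilpotent for all $x\in\g^\alpha$ with $\alpha\neq0$. Then $\g$ has polynomial growth.
\end{proposition}

\subsection{Paired roots}

Let $\h'$ be the intersection of the kernels of the roots on $\h$. It contains $[\h,\h]$. Put $\hb=\h/\h'$, which is nonzero by \Cref{prop:AM}(d). For $a\in\g^\alpha$ and $b\in\g^{-\alpha}$, write $\langle a,b\rangle$ for the class of $[a,b]$ in $\hb$, and let $H_\alpha$ be the span of these classes. The set of \emph{paired} roots is
\[P=\{\alpha\in\Delta\mid H_\alpha\neq0\}=-P.\]
We regard $\hb^*$ as a subspace of $\g^\vee$, and let $\mf k$ be its annihilator in $\g$. This is a $Q$-graded subalgebra containing $\h$, and $\mf k\cap\g^\alpha=\{a\mid\langle a,\g^{-\alpha}\rangle=0\}$.

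For a finite-dimensional $Q$-graded subspace $N\subseteq\g^\vee$, put $P_N=\{\alpha\mid\g^\alpha N\neq0\}$. Thus $P=P_{\hb^*}$. Call a subset of $Q$ \emph{sparse} if the number of its elements of degree $n$ is bounded independently of $n$. As $\g$ is thin, every $P_N$ is sparse.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item For each $N$ there is a finite set $F\subseteq Q$ with $P_N\subseteq P+F$.
\item The set $P$ generates $Q$. If $P$ is finite, then $\g$ has polynomial growth.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $0\neq\xi\in\hb^*$, so that $\g^\vee=\Ua(\g)\xi$. For (a), let $x\in\g^\alpha$ and let $x_1,\dots,x_r$ be root vectors with $xx_1\cdots x_r\xi\neq0$. Moving $x$ to the right shows that $\alpha$ plus the sum of the weights of some of the $x_i$ lies in $P$. Finitely many monomials $x_1\cdots x_r$ suffice for $N$.

For (b), the PBW theorem shows that $\g^\vee$ is spanned by monomials in root vectors from a complement of $\mf k$, applied to $\xi$. So $P$ generates $Q$. If $P$ is finite, then $\mf k$ has finite codimension, and $\dim\Ua_{\leq r}(\g)\xi$ is polynomially bounded in $r$. By \Cref{prop:AM}(a), the $n$th component of $\g^\vee$ lies in $\Ua_{\leq|n|+c}(\g)\xi$ for a constant $c$.
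\end{proof}

Call a line $\ell$ \emph{special} if $\ell\cap Q\subseteq P+F$ for some finite set $F$. Since $P=-P$, the line $\QQ\alpha$ is special as soon as some $P_N$ contains a ray $\{\beta+k\alpha\mid k\geq0\}$.

\begin{lemma}\label{lem:special}
There are only finitely many special lines.
\end{lemma}
\begin{proof}
Let $\Pi$ be the set of $\alpha$ such that $[\g^\alpha,\g^\beta]\neq0$ for some $\beta$ with $|\deg(\alpha+\beta)|\leq d$. This is $P_N$ for $N=\bigoplus_{|j|\leq d}\g_j^*$, so it is sparse and contains $P$. We claim that if $\alpha\in\Pi$ and $\deg\alpha>d$, then $\alpha-\gamma\in\Pi$ for some $\gamma\in\pm\Delta$ with $1\leq\deg\gamma\leq d$.

Choose $\beta$ as above with $j=\deg(\alpha+\beta)$ maximal. If $j\geq0$, expand $\g^\alpha$ by \eqref{eq:gen}. The Jacobi identity gives a $\gamma$ for which $[\g^{\alpha-\gamma},\g^\beta]$ or $[\g^{\alpha-\gamma},\g^{\beta+\gamma}]$ is nonzero, and either suffices. If $j<0$, expand $\g^\beta$ instead. Then $[\g^{\alpha-\gamma},\g^{\beta+\gamma}]$ or $[\g^\alpha,\g^{\beta+\gamma}]$ is nonzero for some $\gamma$, and maximality of $j$ excludes the second. This proves the claim.

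Fix a norm on $\RR\otimes Q$ and let $\ell$ be special. The degree is nonzero on $\ell$, because $P+F$ is sparse. For all large $n$, the set $P$ has an element of degree greater than $n$ within bounded distance of the point of $\ell$ of degree $n$. Applying the claim a bounded number of times, we find such an element in $\Pi$ with degree in $(n-d,n]$. For any finite collection of special lines, these elements are distinct once $n$ is large. As $\Pi$ is sparse, the size of the collection is bounded.
\end{proof}

\subsection{Good roots}

For a line $\ell$ and $\beta\in Q$, write $\g^{\beta+\ell}=\bigoplus_{\gamma\in\ell}\g^{\beta+\gamma}$.

\begin{lemma}\label{lem:line}
Let $\alpha\in Q$ be real, and put $\ell=\QQ\alpha$ and $\lambda=\alpha|_\h\in\hb^*$. Then $\Ua(\g^\ell)\lambda\subseteq\g^\vee$ has at most two nonzero weights. In particular it is finite-dimensional, and $\lambda(H_\gamma)\neq0$ for at most two $\gamma\in\ell$.
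\end{lemma}
\begin{proof}
Otherwise there are root vectors $z_1,z_2,z_3\in\g^\ell$ of distinct nonzero weights, and monomials $u_i$ in root vectors of $\g^\ell$, with $\lambda(u_iz_i)\neq0$. Let $L$ be generated by the finitely many spaces $\g^\gamma$, $\gamma\neq0$, involved in the $u_i$ and $z_i$. It is graded by $\ell\cap Q\cong\ZZ$ and normalised by $\h$. Let $J$ be the largest graded ideal of $L$ with $\lambda(J\cap\h)=0$. The ideal $J+[\h,J]$ has the same property, so $\h$ normalises $J$. Hence $z_i\notin J$.

A graded ideal of $L$ strictly containing $J$ contains some $h\in\h$ with $\lambda(h)\neq0$. Since $\ad h$ is invertible on the nonzero weight spaces, this ideal is $L$. So $L/J$ is simple and satisfies the hypotheses of \Cref{prop:AM}(e). It has no nonabelian free subalgebra, as $\g$ has subexponential growth. It is generated by $\ad$-locally nilpotent elements. In $W$ and $W_{\geq-1}$ all such elements lie in $\kk\del$, as one sees from terms of extreme degree. So $L/J\cong\mf{sl}_2$, which cannot have three nonzero weights.
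\end{proof}

\begin{defn}
A root $\alpha$ is \emph{good} if it is real and paired, and $\g^{\beta+\QQ\alpha}$ is finite-dimensional for every $\beta\in Q$.
\end{defn}

\begin{lemma}\label{lem:good}
If $\alpha\in P$ is real and $\QQ\alpha$ is not special, then $\alpha$ is good.
\end{lemma}
\begin{proof}
Let $\mf s$ be generated by $\h$ and $\g^{\pm\alpha}$, and let $N$ be the finite-dimensional module of \Cref{lem:line}. The $\mf s$-module $Y=\g/\Ann(N)$ has set of weights $P_N$, which contains no ray in direction $\pm\alpha$. So $Y$ is locally finite. The $\mf s$-submodules $\Ua_{\leq r}(\g)N$ exhaust $\g^\vee$, and their successive quotients are images of $S^r(Y)\otimes N$. Hence $\g^\vee$ has an exhaustive well-ordered filtration whose factors are finite-dimensional simple $Q$-graded $\mf s$-modules.

The weights of such a factor form an unbroken string $\{\beta+k\alpha\mid k_1\leq k\leq k_2\}$, say with multiplicities $m_k$. Choose $x\in\g^\alpha$ and $y\in\g^{-\alpha}$ with $h=[x,y]\notin\h'$. Taking the trace of $h$ gives
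\[\sum_km_k\big(\beta(h)+k\alpha(h)\big)=0.\]
Some weight of $\g^\vee$ is nonzero on $h$, so $\alpha(h)\neq0$. Thus $k_0=-\beta(h)/\alpha(h)$ is a rational number in $[k_1,k_2]$. Every factor supported in $\beta+\ZZ\alpha$ therefore has the weight $\beta+\lfloor k_0\rfloor\alpha$. That weight space of $\g^\vee$ is finite-dimensional, so there are only finitely many such factors. Finally, $(\beta+\QQ\alpha)\cap Q$ is a finite union of cosets of $\ZZ\alpha$.
\end{proof}

\begin{lemma}\label{lem:sl2}
Let $\alpha$ be good. Then $P\cap\QQ\alpha=\{\pm\alpha\}$, and there is an $\mf{sl}_2$-triple $e_\alpha\in\g^\alpha$, $\alpha^\vee\in\h$, $f_\alpha\in\g^{-\alpha}$ with
\[\g^\alpha=\kk e_\alpha\oplus(\mf k\cap\g^\alpha),\qquad H_\alpha=\kk\alpha^\vee.\]
The reflection $s_\alpha(\beta)=\beta-\beta(\alpha^\vee)\alpha$ of $Q$ preserves $P$ and the dimensions of root spaces.
\end{lemma}
\begin{proof}
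Put $\ell=\QQ\alpha$. The finite-dimensional Lie algebra $\g^\ell$ has a graded Levi decomposition $\mf l\oplus\mf r$, by \cite{Mo}. It has $\h$ as a Cartan subalgebra and its roots are all proportional, so $\mf l$ is $0$ or $\mf{sl}_2$. The ideal $[\g^\ell,\mf r]$ acts nilpotently on each finite-dimensional module $\g^{\beta+\ell}$. So it meets $\h$ inside $\h'$, and $\mf r\subseteq\mf k$. As $\alpha\in P$, it follows that $\mf l\cong\mf{sl}_2$ has weights $0,\pm\alpha$, which gives the first assertions. The automorphism $\exp(\ad e_\alpha)\exp(-\ad f_\alpha)\exp(\ad e_\alpha)$ maps $\g^\beta$ onto $\g^{s_\alpha\beta}$. It preserves $\h'$, which is the set of $\ad$-locally nilpotent elements of $\h$.
\end{proof}

We choose these triples so that $e_{-\alpha}=f_\alpha$.

\subsection{Proof of \Cref{prop:thin}}

\begin{lemma}\label{lem:translate}
If two non-proportional good roots $\alpha,\alpha'$ have $H_\alpha=H_{\alpha'}$, then $\g$ has polynomial growth.
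\end{lemma}
\begin{proof}
Write $\alpha'^\vee=c\alpha^\vee$ in $\hb$, so that $c=2/\alpha'(\alpha^\vee)\in\QQ$. Put $\delta=\alpha-c\alpha'\neq0$. Then $\delta(\alpha^\vee)=0$ and
\[(s_\alpha s_{\alpha'})^k(\beta)=\beta+k\beta(\alpha^\vee)\delta\qquad(k\in\ZZ).\]
There are finitely many roots in each degree, so $\deg\delta\neq0$.

If $\beta(\alpha^\vee)\neq0$, then by $\mf{sl}_2$-theory $\dim\g^\beta\leq\dim\g^{\beta'}$ for some $\beta'$ with $|\beta'(\alpha^\vee)|\in\{1,2\}$. Translating, we may assume that $|\deg\beta'|\leq2|\deg\delta|$. So these root spaces have bounded dimension. \Cref{lem:generate}, with $Q'$ the kernel of $\alpha^\vee$, extends the bound to the case $\beta(\alpha^\vee)=0$. Finally, by \eqref{eq:gen} the roots of degree $n$ lie in a ball of radius $O(|n|+1)$ in $Q$.
\end{proof}

\begin{lemma}\label{lem:infinite}
If there are infinitely many good roots, then the hypothesis of \Cref{lem:translate} holds.
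\end{lemma}
\begin{proof}
Call a good root $\alpha$ \emph{linked} if $\alpha(\beta^\vee)\neq0$ for some good $\beta\notin\QQ\alpha$. Pairwise non-proportional unlinked good roots satisfy $\alpha_i(\alpha_j^\vee)=2\delta_{ij}$, so they are linearly independent. Hence infinitely many good roots are linked.

We claim that $\alpha^\vee$ is bounded on $P$ when $\alpha$ is linked. Let $\beta$ be as above and let $\gamma\in\{\alpha,\beta\}$. The $\mf{sl}_2$-triple of $\gamma$ generates from $\hb^*$ a finite-dimensional module $N$. Then $P_N\supseteq P$ is the set of weights of the locally finite $\mf{sl}_2$-module $\g/\Ann(N)$. By \Cref{lem:P}(a), there is a finite set $F$ such that
\[\mu-i\gamma\in P+F\quad\text{for all }\mu\in P\text{ and all integers }i\text{ between }0\text{ and }\mu(\gamma^\vee).\]
Let $\mu\in P$ with $m=\mu(\alpha^\vee)>0$. For $0\leq i\leq m$, choose $\mu_i\in P$ with $\mu-i\alpha\in\mu_i+F$. The integer $\mu_i(\beta^\vee)$ differs from $\mu(\beta^\vee)-i\alpha(\beta^\vee)$ by a bounded amount. So $|\mu_i(\beta^\vee)|\geq m/4$ for at least $m/2-O(1)$ values of $i$. For each of these, with a suitable sign,
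\[\mu-i\alpha\pm j\beta\in P+F+F\qquad(0\leq j\leq m/4).\]
This gives at least $m^2/8-O(m)$ distinct elements of the sparse set $P+F+F$, with degrees in an interval of length $O(m)$. So $m$ is bounded, and the claim follows as $P=-P$.

Let $X\subseteq\Hom(Q,\QQ)$ be the span of the $\alpha^\vee$ with $\alpha$ linked. By the claim, $P$ has finite image in $X^*$. So two distinct linked roots $\alpha,\alpha'$ have the same image. Then $\alpha'(\alpha^\vee)=2=\alpha(\alpha'^\vee)$, and they are not proportional. In $X^*$ we have
\[(s_\alpha s_{\alpha'})^k(\mu)=\mu+k\,\mu(\alpha'^\vee-\alpha^\vee)\,\alpha.\]
As $P$ is stable under $s_\alpha s_{\alpha'}$ and has finite image, $\alpha'^\vee-\alpha^\vee$ vanishes on $P$. By \Cref{lem:P}(b) it vanishes on $Q$, so $\alpha'^\vee=\alpha^\vee$ in $\hb$.
\end{proof}

\begin{lemma}\label{lem:finite}
If the hypothesis of \Cref{lem:translate} fails, then $P$ is finite.
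\end{lemma}
\begin{proof}
By \Cref{lem:infinite} there are finitely many good roots. By \Cref{lem:special,lem:good}, $P$ is then contained in finitely many lines.

\emph{Real lines.} For each $0\neq h\in\hb$, \Cref{lem:generate} gives finitely many roots, all nonzero on $h$, whose root spaces generate $\g$. The same roots serve on a Zariski neighbourhood of $h$. Since $\hb\setminus\{0\}$ is quasi-compact, there is a single finite set $\Gamma\subseteq\Delta$ with
\begin{equation}\label{eq:span}
\hb=\sum_{\gamma\in\Gamma,\ \gamma(h)\neq0}H_\gamma\qquad\text{for every }0\neq h\in\hb.
\end{equation}
Suppose that a real line $\ell$ contains infinitely many elements of $P$. If $\gamma\notin\ell$, then $\pm\gamma+\ell$ meets each line at most once. Using \Cref{lem:line}, we can therefore choose $\alpha\in P\cap\ell$ such that $\alpha(H_\alpha)=0$ and $\alpha\pm\gamma\notin P$ for all $\gamma\in\Gamma\setminus\ell$.

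Choose $a\in\g^\alpha$ and $b\in\g^{-\alpha}$ with $h=[a,b]\notin\h'$. Let $\gamma\in\Gamma$ with $\gamma(h)\neq0$. Then $\gamma\notin\ell$, because $\alpha(h)=0$. For $x\in\g^\gamma$ and $y\in\g^{-\gamma}$, the Jacobi identity gives
\[[[h,x],y]=[a,[[b,x],y]]-[[b,x],[a,y]]-[b,[[a,x],y]]+[[a,x],[b,y]].\]
Hence $\langle[h,x],y\rangle\in H_\alpha+H_{\alpha-\gamma}+H_{\alpha+\gamma}=H_\alpha$. As $\ad h$ is invertible on $\g^\gamma$, we get $H_\gamma\subseteq H_\alpha$. Now \eqref{eq:span} gives $H_\alpha=\hb$. This is impossible, since $\alpha$ is real and vanishes on $H_\alpha$.

\emph{The imaginary line.} We now know that $P$ has finitely many real elements. So no real line is special, and every real element of $P$ is good. Let $\Gamma$ now be a finite set of real roots whose root spaces generate $\g$. All but finitely many imaginary $\alpha$ satisfy $\alpha\pm\gamma,\alpha\pm2\gamma\notin P$ for all $\gamma\in\Gamma$. We show that $H_\alpha=0$ for these.

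For $\gamma\in\Gamma$, $x\in\g^\gamma$, $a'\in\g^{\alpha-\gamma}$ and $b\in\g^{-\alpha}$, we have $\langle a',[x,b]\rangle=0$, and so
\begin{equation}\label{eq:move}
\langle[x,a'],b\rangle=\langle x,[a',b]\rangle\in H_\gamma.
\end{equation}
This vanishes if $x\in\mf k$. The same holds with $\alpha$ replaced by $-\alpha$. By \Cref{lem:generate,lem:sl2}, $H_\alpha$ is thus spanned by elements $\langle a,b\rangle$ with $a=[e_\gamma,a']$ and $b\in[e_{\gamma'},\g^{-\alpha-\gamma'}]$, where $\gamma,\gamma'\in\Gamma$ are good. Such an element lies in $H_\gamma\cap H_{\gamma'}$, which by assumption is zero unless $\gamma'=\pm\gamma$.

Suppose that $\gamma'=\pm\gamma$. Since $\alpha(\gamma^\vee)=0$, $\mf{sl}_2$-theory gives $[e_\gamma,\g^{-\alpha-\gamma}]=[f_\gamma,\g^{\gamma-\alpha}]$. So for either sign $b=[f_\gamma,b']$ with $b'\in\g^{\gamma-\alpha}$. By \eqref{eq:move},
\[\langle a,b\rangle=\langle e_\gamma,[[a',f_\gamma],b']\rangle+\langle e_\gamma,[f_\gamma,[a',b']]\rangle.\]
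The first term vanishes because $[a',f_\gamma]$ and $b'$ both lie in the subalgebra $\mf k$. In the second term, $[a',b']$ lies in $\h'$, which acts as zero on the one-dimensional space $\g^{-\gamma}/(\mf k\cap\g^{-\gamma})$. So this term vanishes too, and $H_\alpha=0$.
\end{proof}

\Cref{prop:thin} follows from \Cref{lem:translate,lem:finite} and \Cref{lem:P}(b).

\subsection{Proof of \Cref{thm:main}}

\mainthm*
\begin{proof}
If $\g$ is finite-dimensional, then $\Ua(\g)$ is Noetherian. Suppose that $\g$ is infinite-dimensional and $\Ua(\g)$ is coherent. By \Cref{prop:thick}, \Cref{lem:FF} and \Cref{lem:coh}(a), $\g$ is thin. In particular it has subexponential growth.

If $Q$ has rank one, then \Cref{prop:AM}(d) and (e) show that $\g$ is $W_{\geq-1}$ or $W$. If $Q$ has larger rank, then $\g$ has polynomial growth by \Cref{lem:nil} and \Cref{prop:thin}. In either case, Mathieu's classification \cite{Ma92} says that $\g$ is a possibly twisted loop algebra of a finite-dimensional simple Lie algebra, an algebra of Cartan type, or $W$.

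Those loop algebras have non-coherent enveloping algebras by \cite[Theorems 1.3 and 3.13]{ST}. All the other algebras contain $W_{\geq-1}$. For Cartan type, use the vector fields $f(x_1)\del_1$ in $\mathbb W_n$, the vector fields $f(x_1)\del_1-f'(x_1)x_2\del_2$ in $\mathbb S_n$, and those with generating function $f(x_1)x_{m+1}$ in $\mathbb H_{2m}$ and $\mathbb K_{2m+1}$, where $x_{m+1}$ is conjugate to $x_1$. This contradicts \Cref{thm:witt} and \Cref{lem:coh}(a).
\end{proof}

\begin{corollary}\label{cor:KM}
The enveloping algebra of a Kac--Moody algebra $\g(A)$ is coherent if and only if $A$ is of finite type.
\end{corollary}
\begin{proof}
In finite type the enveloping algebra is Noetherian. Conversely, suppose that it is coherent. Let $\g'$ be the derived subalgebra attached to an indecomposable block of $A$, and let $\mf c$ be its centre, which is finite-dimensional. Then $\Ua(\g')$ is coherent by \Cref{lem:coh}(a), and so is $\Ua(\g'/\mf c)$ by \cite[Proposition 2.3]{ST}. In the principal grading, $\g'/\mf c$ is finitely generated and simple, by \cite[\S\S1.5--1.7]{Kac}. By \Cref{thm:main} it is finite-dimensional, so the block is of finite type.
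\end{proof}

\end{document}
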